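# Hyperbolicity, Arithmeticity and Compact Lie Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct word hyperbolic groups which are linear over $\mathbf Z$ but do not embed in any compact Lie group. This settles a problem raised by Douba and Tsouvalas. The groups are convex cocompact subgroups of $Sp(n,1)$, obtained by amalgamating two cocompact quaternionic lattices defined over number fields $k_1$ and $k_2$. We show that these amalgams embed in a compact Lie group exactly when $k_1\cap k_2\ne\mathbf Q$. We then exhibit an example which is a projective Anosov subgroup of $SL(120,\mathbf Z)$, and we find examples in every non-cocompact lattice of $Sp(n,1)$, $n\ge7$.

## 1 Introduction

In their work on the linearity of amalgams, Douba and Tsouvalas [DT2] show that a finitely generated subgroup of a compact Lie group has a linear double along each of its maximal abelian subgroups. They point out that they know of no linear word hyperbolic group which fails to embed in a compact Lie group. The familiar examples do embed. Agol showed this for finitely generated right-angled Coxeter groups, and hence for finitely generated virtually special groups; see [DT2, §1]. For cocompact lattices in $Sp(n,1)$, $n\ge2$, it follows from arithmeticity by taking a Galois conjugate.

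The difficulty in finding a counterexample is that neither of the usual obstructions applies directly. A solvable subgroup of a compact Lie group is virtually abelian, but so is a solvable subgroup of a hyperbolic group. Superrigidity is available for lattices in $Sp(n,1)$, but such a lattice can lie in a hyperbolic group only if it is cocompact, and then it has a compact Galois conjugate.

The main result of this paper shows that counterexamples nevertheless exist, even among convex cocompact subgroups of arithmetic lattices of rank one. We amalgamate two cocompact lattices, defined over different fields $k_1$ and $k_2$, along an arithmetic group defined over $k_1k_2$. A Galois conjugate of the common subgroup can then lie in the non-compact factor on one side and in a compact factor on the other. A unitary representation is trivial on the former factor, and so also on the latter. When $k_1\cap k_2=\mathbf Q$, repeating this step eliminates every factor.

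Superrigidity has been used before to restrict the representations of hyperbolic groups. Kapovich [K] and Canary, Stover and Tsouvalas [CST] obtained non-linear examples from it. Tholozan and Tsouvalas [TT] and Douba and Tsouvalas [DT1] obtained linear examples with no discrete embedding in rank one. The groups closest to ours are the Anosov doubles of Dey and Tsouvalas [DeT], where the two lattices are copies of each other.

We describe the groups in §2 and state our criterion at the end of that section. In §3 we prove that they are convex cocompact, and §4 contains the material we need on superrigidity. The proof of the criterion is completed in §5. Finally in §6 we work out an example and apply it to non-cocompact lattices.

## 2 Amalgams and compact groups

Let $F\subset\mathbf R$ be a totally real number field and let $D$ be a definite quaternion algebra over $\mathbf Q$, so that $D\otimes\mathbf R$ is Hamilton's algebra $\mathcal H$. Choose $a\in F$ such that $a>0$ and $\sigma(a)<0$ for each embedding $\sigma:F\to\mathbf R$ other than the inclusion. On the right $D\otimes F$-module $W=(D\otimes F)^2$ we have the Hermitian form
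$$h(x,y)=\bar x_1y_1-a\,\bar x_2y_2 .$$
For each subfield $k\subset F$ let $h_k=(1\otimes \mathrm{Tr}_{F/k})\circ h$. This is a Hermitian form on $W$ over $D\otimes k$.

The space $W\otimes_{\mathbf Q}\mathbf R$ is the sum of the eigenspaces of $F$,
$$W\otimes_{\mathbf Q}\mathbf R=\bigoplus_{\sigma:F\to\mathbf R}W_\sigma,\qquad W_\sigma\cong\mathcal H^2, \tag{2.1}$$
and these are orthogonal for $h_{\mathbf Q}$. The form has signature $(1,1)$ on $W_\sigma$ when $\sigma$ is the inclusion, and it is positive definite on the other summands. Thus the unitary group $G$ of $h_{\mathbf Q}$ is an algebraic group over $\mathbf Q$ with
$$G(\mathbf R)=Sp(n,1),\qquad n=2[F:\mathbf Q]-1 .$$

Let $G_k$ be the centralizer of $k$ in $G$. Because the trace form of $k$ is nondegenerate, $G_k$ is the group obtained from the unitary group of $h_k$ by restriction of scalars from $k$ to $\mathbf Q$. For an embedding $\nu:k\to\mathbf R$ put
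$$W_\nu=W\otimes_{k,\nu}\mathbf R=\bigoplus_{\sigma|k=\nu}W_\sigma,$$
and write $U(W_\nu)$ for the quaternionic unitary group of this space. With $r=2[F:k]$ we have
$$G_k(\mathbf R)=\prod_\nu U(W_\nu)\cong Sp(r-1,1)\times Sp(r)^{[k:\mathbf Q]-1}. \tag{2.2}$$
The non-compact factor belongs to the inclusion of $k$, and $G_k(\mathbf Q)$ projects injectively to each factor. For subgroups of this kind in real hyperbolic lattices see [BBKS].

Next fix an order $\mathcal O$ of $D$, let $R_F$ be the ring of integers of $F$, and set $L=(\mathcal O\otimes R_F)^2\subset W$. For an integer $q\ge3$ define
$$\Gamma_k(q)=\{g\in G_k(\mathbf Q): gL=L,\ (g-1)L\subset qL\}.$$
This group is torsion-free by Minkowski's lemma. We shall use two classical facts about it.

1. $\Gamma_k(q)$ is a lattice in $G_k(\mathbf R)$. It is cocompact if $k\ne\mathbf Q$, since then $G_k(\mathbf Q)$ embeds in a compact factor and has no nontrivial unipotents [BHC].
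2. Each subgroup of finite index in $\Gamma_k(q)$ is Zariski dense in $G_k$, since $G_k$ is almost simple over $\mathbf Q$ and $G_k(\mathbf R)$ is not compact [B].

Let $X$ be the quaternionic hyperbolic space of negative lines in $W\otimes\mathbf R$, with curvature in $[-4,-1]$. A finitely generated subgroup of $Sp(n,1)$ is *convex cocompact* if its orbit map to $X$ is a quasi-isometric embedding. Such a group is discrete and word hyperbolic. We can now state our criterion.

**Theorem 2.3.** *Let $k_1,k_2\subset\mathbf R$ be totally real number fields, neither of which contains the other, and let $F=k_1k_2$. For all sufficiently large $q$, the group*
$$\Lambda=\langle\Gamma_{k_1}(q),\Gamma_{k_2}(q)\rangle\subset\Gamma_{\mathbf Q}(q)$$
*has the following properties.*

1. *$\Lambda$ is convex cocompact and is the free product of $\Gamma_{k_1}(q)$ and $\Gamma_{k_2}(q)$ amalgamated along $\Gamma_F(q)$. In particular it is torsion-free, word hyperbolic and linear over $\mathbf Z$.*
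2. *If $k_1\cap k_2\ne\mathbf Q$, then $\Lambda$ embeds in a compact Lie group.*
3. *If $k_1\cap k_2=\mathbf Q$, then every homomorphism from $\Lambda$ to a compact Lie group factors through a virtually free group, and no subgroup of finite index in $\Lambda$ embeds in a compact Lie group.*

The hypothesis ensures that $k_1$ and $k_2$ differ from both $\mathbf Q$ and $F$. Hence the groups $\Gamma_{k_i}(q)$ project to cocompact lattices in groups $Sp(m,1)$ with $m\ge3$.

## 3 A criterion for convex cocompactness

In this section we prove part 1 of Theorem 2.3. The geometric step is a combination theorem of the type found in [Gi] and [BC]. Our subspaces meet at right angles, and this permits a short direct proof.

Write $(x|y)_p=\frac12\big(d(p,x)+d(p,y)-d(x,y)\big)$, and fix $\delta>0$ such that
$$(x|y)_p\ge\min\{(x|z)_p,(y|z)_p\}-\delta \tag{3.1}$$
for all points of $X$. Put $\kappa=\delta+\log2$.

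**Lemma 3.2.** *Let $p_0,\dots,p_{m+1}\in X$ and let $\ell_j=d(p_{j-1},p_j)$. Suppose for $1\le j\le m$ that $\ell_j\ge4\kappa$ and that the segments $[p_{j-1},p_j]$ and $[p_j,p_{j+1}]$ are perpendicular, the last segment being allowed to reduce to a point. Then*
$$d(p_0,p_{m+1})\ge\tfrac12(\ell_1+\dots+\ell_{m+1}).$$

**Proof.** Comparison with the hyperbolic plane gives
$$\cosh d(p_{j-1},p_{j+1})\ge\cosh\ell_j\cosh\ell_{j+1},$$
and hence $(p_{j-1}|p_{j+1})_{p_j}\le\log2$.

We claim that $(p_0|p_{j+1})_{p_j}\le\kappa$ for $1\le j\le m$. We have just seen this for $j=1$. If it holds for $j-1$, then
$$(p_0|p_{j-1})_{p_j}=\ell_j-(p_0|p_j)_{p_{j-1}}\ge3\kappa .$$
By (3.1) the smaller of $(p_0|p_{j-1})_{p_j}$ and $(p_0|p_{j+1})_{p_j}$ is at most $\kappa$, so the claim holds for $j$.

It follows that $d(p_0,p_{j+1})\ge d(p_0,p_j)+\ell_{j+1}-2\kappa$. We add these inequalities and note that $2m\kappa\le\frac12(\ell_1+\dots+\ell_m)$. $\Box$

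**Theorem 3.3.** *Let $\Gamma_1,\Gamma_2$ be discrete subgroups of $Sp(n,1)$ and let $\Gamma_0=\Gamma_1\cap\Gamma_2$. Let $X_0,X_1,X_2$ be complete connected totally geodesic submanifolds of $X$ with $X_0\subset X_1\cap X_2$. Suppose that*

1. *$\Gamma_i$ preserves $X_i$ and acts cocompactly on it, for $i=0,1,2$;*
2. *at each point of $X_0$, a vector which is tangent to one of $X_1,X_2$ and normal to $X_0$ is normal to the other;*
3. *$d(X_0,\gamma X_0)\ge4\kappa$ for all $\gamma\in(\Gamma_1\cup\Gamma_2)\setminus\Gamma_0$.*

*Then the natural map $\Gamma_1*_{\Gamma_0}\Gamma_2\to Sp(n,1)$ is injective and its image is convex cocompact.*

**Proof.** Fix $o\in X_0$. By condition 1 and the Švarc–Milnor lemma, the amalgam is finitely generated and its word length satisfies
$$|\gamma|\le C\,(d(o,\gamma o)+1)\qquad\text{for }\gamma\in\Gamma_1\cup\Gamma_2 \tag{3.4}$$
with some constant $C$. There is also a constant $b$ such that each point of $X_0$ is within distance $b$ of $\Gamma_0o$.

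An element $w\notin\Gamma_0$ of the amalgam has the form $w=\gamma_1\cdots\gamma_m$, where $m\ge1$, $\gamma_j\in\Gamma_{i(j)}\setminus\Gamma_0$, and $i(j)$ alternates between $1$ and $2$. Set $g_0=1$, $g_j=\gamma_1\cdots\gamma_j$ and $Y_j=g_jX_0$. Let $p_0=o$, let $p_j$ be the point of $Y_j$ nearest to $p_{j-1}$ for $1\le j\le m$, and let $p_{m+1}=wo\in Y_m$.

For $1\le j\le m$, condition 3 gives
$$\ell_j\ge d(Y_{j-1},Y_j)=d(X_0,\gamma_jX_0)\ge4\kappa .$$
The segment $[p_{j-1},p_j]$ lies in $g_{j-1}X_{i(j)}=g_jX_{i(j)}$ and is normal to $Y_j$ at $p_j$. By condition 2 it is normal to $g_jX_{3-i(j)}$, and this submanifold contains $[p_j,p_{j+1}]$. Lemma 3.2 therefore yields
$$d(o,wo)\ge\tfrac12\sum_{j=1}^{m+1}\ell_j\ge2m\kappa>0. \tag{3.5}$$
Thus the natural map is injective.

Now choose $u_j\in g_j\Gamma_0$ with $d(u_jo,p_j)\le b$ for $1\le j\le m$, and put $u_0=1$, $u_{m+1}=w$. Each $u_{j-1}^{-1}u_j$ lies in $\Gamma_1\cup\Gamma_2$ and moves $o$ by at most $\ell_j+2b$. Hence by (3.4),
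$$|w|\le C\sum_{j=1}^{m+1}(\ell_j+2b+1).$$
By (3.5) this is at most a constant multiple of $d(o,wo)$. Elements of $\Gamma_0$ are covered by (3.4). The orbit map is Lipschitz, so it is a quasi-isometric embedding. $\Box$

We return to the groups of §2. For $k\subset F$ let $X_k\subset X$ be the set of negative lines in $W_\nu$, where $\nu$ is the inclusion of $k$. This is a totally geodesic submanifold on which $G_k(\mathbf R)$ acts transitively.

To verify condition 3 we use a trace which is an algebraic integer with bounded conjugates. Traces of this kind are used to prove discreteness in [GMMR, §3] and, together with a congruence condition, to bound systoles in [BS].

**Lemma 3.6.** *Let $k\ne\mathbf Q$ be a subfield of $F$ and let $R>0$. If $q$ is sufficiently large, then each $\gamma\in\Gamma_k(q)$ with $d(X_F,\gamma X_F)<R$ belongs to $\Gamma_F(q)$.*

**Proof.** Choose $s\in R_F$ with $F=\mathbf Q(s)$ and regard $s$ as an operator on $W$. For $g\in G_k(\mathbf R)$ the operator $E_g=gsg^{-1}-s$ commutes with $k$, so it preserves $W_\nu$ for each $\nu:k\to\mathbf R$. Define
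$$\tau_\nu(g)=\mathrm{tr}_{\mathbf R}\big(E_g^2\,|\,W_\nu\big).$$
If $u,v\in G_F(\mathbf R)$, then $E_{ugv}=uE_gu^{-1}$ and hence $\tau_\nu(ugv)=\tau_\nu(g)$.

Fix $o\in X_F$. The set $\{g\in G_k(\mathbf R):d(o,go)\le R\}$ is compact, so the functions $|\tau_\nu|$ are bounded on it by a constant $C$ which does not depend on $q$. If $d(X_F,\gamma X_F)<R$, then $d(uo,\gamma vo)<R$ for some $u,v\in G_F(\mathbf R)$, and $u^{-1}\gamma v$ lies in this set. Thus
$$|\tau_\nu(\gamma)|\le C\qquad\text{for all }\nu .$$

On the other hand $E_\gamma L\subset qL$, because $\gamma$ acts trivially on $L/qL$. Hence $q^{-2}E_\gamma^2$ is a $k$-linear operator on $W$ which preserves $L$, and its trace $t\in k$ is an algebraic integer. Moreover $\tau_\nu(\gamma)=q^2\nu(t)$. If $q^2>C$, then the norm of $t$ is an integer of modulus less than $1$, and so $t=0$.

Since $k\ne\mathbf Q$, there is an embedding $\nu$ for which $\mathrm{Re}\,h_{\mathbf Q}$ is positive definite on $W_\nu$. The operator $E_\gamma$ is self-adjoint for this form, so $\tau_\nu(\gamma)=0$ forces it to vanish on $W_\nu=W\otimes_{k,\nu}\mathbf R$. Therefore $E_\gamma=0$ and $\gamma$ commutes with $F$. $\Box$

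**Proof of Theorem 2.3, part 1.** We apply Theorem 3.3 with $\Gamma_i=\Gamma_{k_i}(q)$ and $X_i=X_{k_i}$ for $i=1,2$, and with $X_0=X_F$. As $F=k_1k_2$, we have $\Gamma_0=\Gamma_F(q)$. Condition 1 holds because none of the three fields is $\mathbf Q$. Condition 3 holds for large $q$ by Lemma 3.6.

For condition 2, let $N_i$ be the sum of the spaces $W_\sigma$ for which $\sigma$ fixes $k_i$ pointwise but is not the inclusion of $F$. No summand occurs in both $N_1$ and $N_2$, since $F=k_1k_2$. The tangent space to $X$ at a negative line $x$ is $\mathrm{Hom}_{\mathcal H}(x,x^\perp)$, and for $x\in X_0$ the normal space to $X_0$ in $X_i$ is $\mathrm{Hom}_{\mathcal H}(x,N_i)$. These two normal spaces are orthogonal by (2.1), which gives condition 2. $\Box$

## 4 Unitary representations of arithmetic groups

Here we describe the unitary representations of the groups $\Gamma_k(q)$. We begin with the superrigidity theorem, which is due to Corlette [C] for archimedean fields and to Gromov and Schoen [GS] otherwise, and with a lemma of Tits [T, Lemma 4.1].

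**Theorem 4.1.** *Let $\Gamma$ be a lattice in $Sp(m,1)$, $m\ge2$, let $K$ be a local field of characteristic zero, and let $M$ be an absolutely simple adjoint $K$-group. Suppose that $\phi:\Gamma\to M(K)$ is a homomorphism with unbounded Zariski dense image. Then $K$ is archimedean, and $\phi$ agrees on a subgroup of finite index with a continuous homomorphism $Sp(m,1)\to M(K)$.*

**Lemma 4.2.** *If $E$ is a finitely generated field and $\mu\in E^*$ has infinite order, then there is an embedding $\alpha$ of $E$ in a local field such that $|\alpha(\mu)|\ne1$.*

These results also determine the bounded representations, by the Galois conjugation argument of Margulis [M]. The conclusion is well known. We include the proof because the compact factors in (2.2) are essential for us.

**Lemma 4.3.** *Let $k$ be a subfield of $F$ other than $\mathbf Q$ and $F$, let $\Gamma$ have finite index in $\Gamma_k(q)$, and let $\rho:\Gamma\to U(N)$ be a homomorphism. Then there is a rational representation $\tilde\rho:G_k(\mathbf C)\to GL(N,\mathbf C)$ such that*

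1. *$\tilde\rho=\rho$ on a subgroup of finite index in $\Gamma$;*
2. *$\tilde\rho$ is trivial on the non-compact factor of $G_k(\mathbf R)$.*

**Proof.** Let $H$ be the unitary group of $h_k$, regarded as a $k$-group. Then $\Gamma\subset H(k)$ is a cocompact lattice in $H(\mathbf R)=Sp(m,1)$ with $m\ge3$, and
$$G_k(\mathbf C)=\prod_\nu H^\nu(\mathbf C).$$
Each factor is the simply connected group $Sp(2m+2,\mathbf C)$, and $\gamma\in\Gamma$ has components $\nu(\gamma)$.

Passing to a subgroup of finite index, we may assume that the closure of $\rho(\Gamma)$ is connected. It is then semisimple, since $\Gamma$ has Kazhdan's property (T) and so has finite abelianization. Let $S\subset GL(N,\mathbf C)$ be its complexification, which is the Zariski closure of $\rho(\Gamma)$.

Consider a simple factor $M$ of the adjoint group of $S$, realized as a group of matrices, and let $\phi:\Gamma\to M$ be the homomorphism induced by $\rho$. Its image is Zariski dense and lies in a compact group. An infinite finitely generated linear group has an element of infinite order, and such an element of $\phi(\Gamma)$ is diagonalizable. It therefore has an eigenvalue $\mu$ of infinite order.

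Choose a finitely generated field $E\subset\mathbf C$ which contains $\mu$ and the entries of $\phi(\Gamma)$, and over which $M$ is defined. Take $\alpha$ as in Lemma 4.2. Then $\alpha\circ\phi$ has unbounded Zariski dense image in $M^\alpha$. By Theorem 4.1 the local field is archimedean, so we may extend $\alpha$ to an automorphism of $\mathbf C$.

The same theorem shows that $\alpha\circ\phi$ agrees on a subgroup of finite index with a continuous homomorphism $\psi:H(\mathbf R)\to M^\alpha(\mathbf C)$. Since $H(\mathbf C)$ is semisimple and simply connected, $\psi$ extends to a rational homomorphism of $H(\mathbf C)$. Applying $\alpha^{-1}$, we obtain
$$\phi(\gamma)=\psi^{\alpha^{-1}}(\nu(\gamma)),\qquad\nu=\alpha^{-1}|k,$$
on this subgroup. Thus $\phi$ agrees there with a rational homomorphism $G_k(\mathbf C)\to M$.

Doing this for every $M$ gives a rational homomorphism from $G_k(\mathbf C)$ to the adjoint group of $S$. As $G_k(\mathbf C)$ is simply connected, it lifts to $\tilde\rho:G_k(\mathbf C)\to S$. On a subgroup of finite index, $\gamma\mapsto\rho(\gamma)\tilde\rho(\gamma)^{-1}$ is a homomorphism to the finite centre of $S$. Passing to its kernel proves assertion 1.

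This kernel is cocompact in $G_k(\mathbf R)$ and has bounded image under $\tilde\rho$. Hence $\tilde\rho(G_k(\mathbf R))$ is bounded. Assertion 2 follows, since every bounded continuous finite-dimensional representation of $Sp(m,1)$ is trivial. $\Box$

## 5 Groups defined over two fields

We now compare the representations which Lemma 4.3 provides for $k_1$ and $k_2$. Throughout this section $k_1$, $k_2$ and $F$ are as in Theorem 2.3.

**Lemma 5.1.** *Suppose that $k_1\cap k_2=\mathbf Q$. Let $\Sigma$ be a nonempty set of embeddings $F\to\mathbf R$ which contains, with each $\sigma$, every embedding that agrees with $\sigma$ on $k_1$ or on $k_2$. Then $\Sigma$ contains all the embeddings of $F$.*

**Proof.** Let $\tilde F\subset\mathbf R$ be the Galois closure of $F$. The set
$$\{g\in\mathrm{Gal}(\tilde F/\mathbf Q):g|F\in\Sigma\}$$
is nonempty and is invariant under right multiplication by $\mathrm{Gal}(\tilde F/k_1)$ and $\mathrm{Gal}(\tilde F/k_2)$. The group which these generate has fixed field $k_1\cap k_2=\mathbf Q$, so it is the whole Galois group. $\Box$

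**Theorem 5.2.** *For $i=1,2$ let $\Gamma_i$ have finite index in $\Gamma_{k_i}(q)$ and let $\rho_i:\Gamma_i\to U(N)$ be a homomorphism. Suppose that*

1. *$k_1\cap k_2=\mathbf Q$;*
2. *$\rho_1=\rho_2$ on $\Gamma_1\cap\Gamma_2$.*

*Then $\rho_1$ and $\rho_2$ have finite images.*

**Proof.** Let $\tilde\rho_1$ and $\tilde\rho_2$ be given by Lemma 4.3. They agree on a subgroup of finite index in $\Gamma_F(q)$. This subgroup is Zariski dense in $G_F$, so they agree on
$$G_F(\mathbf R)=\prod_\sigma U(W_\sigma).$$
Let $\Sigma$ be the set of $\sigma$ for which their common restriction to $U(W_\sigma)$ is trivial. By assertion 2 of Lemma 4.3, $\Sigma$ contains the inclusion of $F$.

Suppose that $\sigma\in\Sigma$, that $i\in\{1,2\}$ and that $\nu=\sigma|k_i$. The kernel of $\tilde\rho_i$ on $U(W_\nu)$ contains the infinite group $U(W_\sigma)$. Since $U(W_\nu)$ is a connected simple Lie group with finite centre, we conclude that
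$$\tilde\rho_i\ \text{ is trivial on }\ U(W_\nu). \tag{5.3}$$
In particular $\Sigma$ contains every embedding of $F$ which extends $\nu$.

By Lemma 5.1, $\Sigma$ contains all the embeddings of $F$. Thus (5.3) holds for each $\nu:k_i\to\mathbf R$, and $\tilde\rho_i$ is trivial on $G_{k_i}(\mathbf R)$. Hence $\rho_i$ is trivial on a subgroup of finite index. $\Box$

**Proof of Theorem 2.3, parts 2 and 3.** Let $k_0=k_1\cap k_2$, so that $\Lambda\subset G_{k_0}(\mathbf Q)$. If $k_0\ne\mathbf Q$, then $G_{k_0}(\mathbf R)$ has a compact factor, and $\Lambda$ projects injectively to it.

Suppose that $k_0=\mathbf Q$. Let $\Lambda'$ have finite index in $\Lambda$ and let $\rho$ be a homomorphism from $\Lambda'$ to a compact Lie group. We may take this group to be $U(N)$. By Theorem 5.2 the infinite groups $\Lambda'\cap\Gamma_{k_i}(q)$ have finite images, so $\rho$ is not injective. When $\Lambda'=\Lambda$, part 1 shows that $\rho$ factors through
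$$\rho(\Gamma_{k_1}(q))*_{\rho(\Gamma_F(q))}\rho(\Gamma_{k_2}(q)).$$
This is an amalgam of finite groups and so is virtually free. $\Box$

## 6 Examples

In this section we take
$$k_1=\mathbf Q(\sqrt2),\qquad k_2=\mathbf Q(\sqrt3),\qquad a=\sqrt2+\sqrt3-1,$$
and we let $D$ be any definite quaternion algebra over $\mathbf Q$. Then $n=7$. Table 1 lists, for each of the four embeddings $\sigma$ of $F$, the group $U(W_\sigma)$ and the factors of $G_{k_1}(\mathbf R)$ and $G_{k_2}(\mathbf R)$ which contain it.

**Table 1 – Factors for $F=\mathbf Q(\sqrt2,\sqrt3)$**

| Signs of $\sigma(\sqrt2),\sigma(\sqrt3)$ | $\sigma(a)$ | $U(W_\sigma)$ | Factor of $G_{k_1}(\mathbf R)$ | Factor of $G_{k_2}(\mathbf R)$ |
|:-:|:-:|:-:|:-:|:-:|
| $+,+$ | $2.146$ | $Sp(1,1)$ | $Sp(3,1)$ | $Sp(3,1)$ |
| $+,-$ | $-1.318$ | $Sp(2)$ | $Sp(3,1)$ | $Sp(4)$ |
| $-,+$ | $-0.682$ | $Sp(2)$ | $Sp(4)$ | $Sp(3,1)$ |
| $-,-$ | $-4.146$ | $Sp(2)$ | $Sp(4)$ | $Sp(4)$ |

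The obstruction appears in the two middle rows: each compact factor $Sp(4)$ shares a copy of $Sp(2)$ with the non-compact factor on the other side. Geometrically, $\Lambda$ is the fundamental group of two closed quaternionic hyperbolic manifolds of real dimension $12$, joined along a closed real hyperbolic $4$-manifold.

A finitely generated subgroup of $SL(d,\mathbf R)$ is *projective Anosov* if the ratio of the two largest singular values of each element $\gamma$ is at least $c\,e^{\varepsilon|\gamma|}$, for some constants $c,\varepsilon>0$.

**Theorem 6.1.** *For the above data and all sufficiently large $q$, the torsion-free word hyperbolic group $\Lambda$ embeds*

1. *in $Sp(7,1)$ as a Zariski dense convex cocompact subgroup;*
2. *in $SL(32,\mathbf Z)$;*
3. *in $SL(120,\mathbf Z)$ as a projective Anosov subgroup.*

*No subgroup of finite index in $\Lambda$ embeds in a compact Lie group.*

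**Proof.** Convex cocompactness and the last assertion come from Theorem 2.3.

The Zariski closure of $\Lambda$ contains $G_{k_1}$ and $G_{k_2}$. Decompose the Lie algebra of $Sp(7,1)$ into blocks according to (2.1). The Lie algebra of the closure contains the diagonal blocks, and the blocks $\{\sigma,\sigma'\}$ for which $\sigma$ and $\sigma'$ agree on $k_1$ or on $k_2$. For distinct $\sigma,\sigma',\sigma''$, the brackets of the blocks $\{\sigma,\sigma'\}$ and $\{\sigma',\sigma''\}$ span the block $\{\sigma,\sigma''\}$. This supplies the two remaining blocks and proves assertion 1.

Assertion 2 is given by the action on $L$, which has rank $32$.

For assertion 3 let $G$ act by conjugation on the space $V$ of $D$-linear operators on $W$ which are self-adjoint for $h_{\mathbf Q}$. This space has dimension $8+4\cdot28=120$ over $\mathbf Q$. The operators in $V$ which preserve $L$ form a $\Lambda$-invariant lattice. The kernel of the action is $\{\pm1\}$, and it meets $\Lambda$ trivially.

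Fix $o\in X$. Each $g\in Sp(7,1)$ has a Cartan decomposition $g=u\,a_t\,u'$, where $u$ and $u'$ fix $o$ and $t=d(o,go)$. Here $a_t$ multiplies two fixed null vectors $e_+$ and $e_-$ by $e^t$ and $e^{-t}$, and it is the identity on their orthogonal complement. The operators $a_t$ are simultaneously diagonalizable on $V\otimes\mathbf R$, with eigenvalues $e^{jt}$ for integers $|j|\le2$. The eigenspace for $j=2$ consists of the self-adjoint operators of the form
$$x\mapsto e_+\,z\,h_{\mathbf Q}(e_+,x),\qquad z\in\mathcal H.$$
Such an operator is self-adjoint only when $z$ is real, so this eigenspace is a line. Hence the ratio of the two largest singular values of $g$ is at least a constant multiple of $e^{d(o,go)}$. Assertion 3 now follows from convex cocompactness. $\Box$

We conclude with an application to lattices. For $n\ge2$ every lattice in $Sp(n,1)$ is arithmetic [C], [GS]. Up to conjugacy and commensurability, it is the group of integral points of the unitary group of a Hermitian form over a totally definite quaternion algebra with totally real centre $k$. The form has signature $(n,1)$ at one place and is definite at the others, and the lattice is cocompact if and only if $k\ne\mathbf Q$; see [EK, §2].

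**Corollary 6.2.** *A lattice $\Gamma$ in $Sp(n,1)$, $n\ge7$, is cocompact if and only if each of its convex cocompact subgroups embeds in a compact Lie group.*

**Proof.** If $k\ne\mathbf Q$, then Galois conjugation embeds a subgroup of finite index of $\Gamma$ in $Sp(n+1)$. The induced representation of $\Gamma$ is faithful and unitary.

If $k=\mathbf Q$, construct $\Lambda$ from the quaternion algebra $D$ which defines $\Gamma$. Every positive rational number is a reduced norm from $D$. Hence a Hermitian form over $D$ can be diagonalized with entries $\pm1$, and it is determined by its signature. The form which defines $\Gamma$ is therefore the orthogonal sum of $h_{\mathbf Q}$ and a positive definite form of rank $n-7$.

Let $\Lambda$ act trivially on the second summand. It then lies in an arithmetic group commensurable with a conjugate of $\Gamma$. It remains convex cocompact, since $X$ is totally geodesic in the larger space. Thus $\Gamma$ contains a convex cocompact copy of a subgroup of finite index in $\Lambda$, and Theorem 6.1 applies. $\Box$

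**Remarks**

1. The first part of the last proof holds for all $n\ge2$. Hence the group of Theorem 6.1 lies in a lattice of $Sp(7,1)$, but it is not isomorphic to a subgroup of any cocompact lattice in any $Sp(n,1)$, $n\ge2$.
2. This group has no faithful isometric action on a compact Riemannian manifold, because the isometry group of such a manifold is a compact Lie group.
3. Superrigidity cannot be dispensed with. With quadratic forms in place of Hermitian forms, the construction gives subgroups of arithmetic lattices of simplest type in $SO(n,1)$. These lattices virtually embed in right-angled Coxeter groups [BHW], and so they embed in compact Lie groups by Agol's result.
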